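\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact routes to synchrony between asymmetrically interacting oscillator ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive routes to mutual locking of two Kuramoto ensembles with unequal
internal couplings from the nonlinear mean-field equations at zero phase lag.
Coupling asymmetry is necessary but not sufficient for the oscillatory route,
and we find sharp limits on its occurrence. There is also a re-entrant route,
along which the ensembles lock, unlock and lock again as their mutual coupling
grows. Finally, we prove that once this coupling exceeds the detuning, two
self-synchronizing ensembles converge to a single locked state from every
coherent initial state outside an explicit anti-phase sector. This bound is
independent of the internal couplings and cannot be lowered.
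\end{abstract}

\maketitle

Interacting groups of oscillators are rarely alike. Neuronal populations, or
the parts of a circadian clock, differ both in frequency and in how tightly
their members are bound together, yet their function depends on whether their
collective rhythms lock \cite{Winfree,Bick}. To promote or prevent such
locking, one needs to know at what coupling it sets in, how it sets in, and
whether it survives when the coupling is increased further.

Following work on ensembles with equal internal couplings
\cite{Okuda,Montbrio}, Sheeba \emph{et al.}\ \cite{Sheeba08,Sheeba09} reported
two routes to synchrony for unequal ones. Route I passes through clusters
shared by the ensembles, while in Route II one ensemble first loses its own
rhythm. Their evidence was the linear spectrum of the incoherent state,
together with simulations. The Ott--Antonsen reduction \cite{OA08,OA09} has
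since given nonlinear phase diagrams for symmetric ensembles
\cite{Martens,Pietras} and for a forced ensemble \cite{Childs}. Hopf
bifurcations of locked states are known in the forced problem, in ensembles
with a phase lag \cite{Montbrio}, and for asymmetric bimodal frequency
distributions \cite{Terada,Kostin}, where collective oscillations can also
disappear and reappear \cite{Kostin}. To our knowledge, these studies neither
determine which coupling asymmetries permit which route, nor prove that
detuned asymmetric ensembles converge to a locked state.

In this Letter we address both questions for the model of
Ref.~\cite{Sheeba08} without phase lag or noise, and we establish a third
route. All the results are derived analytically.

The phases obey
\begin{equation}
\dot\theta_i^{(\sigma)}=\omega_i^{(\sigma)}
-\frac{A_\sigma}{N}\sum_{l=1}^N\sin(\theta_i^{(\sigma)}-\theta_l^{(\sigma)})
-\frac{B}{N}\sum_{l=1}^N\sin(\theta_i^{(\sigma)}-\theta_l^{(\sigma')}),
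\end{equation}
where $\sigma=1,2$, $\sigma'$ labels the other ensemble, $A_1\ge A_2\ge0$ and
$B>0$. The frequencies are Lorentzian, with centres $\bar\omega_\sigma$ and
half-width $\gamma$. By reflection of the phases we may take
$\Delta=\bar\omega_1-\bar\omega_2\ge0$. We choose units in which $2\gamma=1$,
and write
\[
a_\sigma=A_\sigma-1,\qquad \bar A=\tfrac12(A_1+A_2),\qquad
D=\tfrac12(A_1-A_2).
\]
An isolated ensemble synchronizes if $a_\sigma>0$. For $N\to\infty$ the order
parameters $z_\sigma=r_\sigma e^{i\psi_\sigma}$ satisfy, on the attracting
Ott--Antonsen manifold \cite{OA08,OA09},
\begin{equation}
\dot z_\sigma=\left(i\bar\omega_\sigma-\tfrac12\right)z_\sigma
+\tfrac12A_\sigma(1-|z_\sigma|^2)z_\sigma
+\tfrac12B(z_{\sigma'}-z_{\sigma'}^*z_\sigma^2).
\label{oa}
\end{equation}
All our statements refer to this equation. With $x_\sigma=r_\sigma^2$,
$r=r_1r_2$, $\phi=\psi_1-\psi_2$ and $c=Br\cos\phi$, it becomes
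\begin{equation}
\dot x_\sigma=-x_\sigma+(1-x_\sigma)(A_\sigma x_\sigma+c),\qquad
\dot\phi=\Delta-B\beta\sin\phi,\qquad
\beta=r+\frac12\left(\frac{r_1}{r_2}+\frac{r_2}{r_1}\right)>1 .
\label{flow}
\end{equation}

A \emph{locked state} is an equilibrium of Eq.~(\ref{flow}) with
$0<x_\sigma<1$. It is \emph{stable} if all three eigenvalues have negative real
part, and \emph{unstable} if one has positive real part. Stability can end
at a zero eigenvalue, or at an \emph{oscillatory threshold}, where the
eigenvalues are $\pm i\nu\ne0$ and a negative number. The latter is where a
second collective frequency can be born, or die, with vanishing amplitude. We
therefore regard it as the nonlinear counterpart of Route II, and the zero
eigenvalue as that of Route I. Our results are as follows.

(i) \emph{The oscillatory route.} Say that $(A_1,A_2)$ admits this route if an
oscillatory threshold occurs for some $B$ and $\Delta$. For $A_2\le1$, the
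route is admitted if and only if
\begin{equation}
D^2>\Phi(\mu)\equiv2\mu\left(\mu+\sqrt{\mu^2+4\mu}\right),\qquad
\mu=\max(0,1-\bar A).
\label{crit}
\end{equation}
For $1<A_2<15/8$, it is admitted for all sufficiently large $A_1$, and whenever
\begin{equation}
(a_1-a_2)^2(a_1+a_2)>2a_1a_2(a_1^2+a_2^2),
\label{suff}
\end{equation}
but not if $(a_1-a_2)^2\le a_2^3/32$. For $A_2\ge15/8$ it is never admitted.
If $A_2>1$ and the route is not admitted, there is no stable locked state below
the coupling $B_*$ of Eq.~(\ref{bstar}), and there is one at every $B>B_*$,
with at most finitely many exceptions.

(ii) \emph{The re-entrant route.} Let $1/20<a_2<13/240$, and put
\[
f(y)=y-\frac{4y^2(1+y)}{1-4y^2},\qquad
\chi(y)=\frac{2\sqrt{y(1+y)}}{1+4y}.
\]
Then $f(y)=a_2$ has two roots $y_1<y_2$ in $(0,1/8)$, and
$\chi_{1,2}=\chi(y_{1,2})$ satisfy $0<\chi_1<\chi_2<1/2$. Fix the ratio
$B/\Delta$, and take $A_1$ and $\Delta/A_1$ sufficiently large. A stable locked
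state exists if $B/\Delta$ lies in $(\chi_1,\chi_2)$ or $(1/2,\infty)$. If it
lies in $(0,\chi_1)$ or $(\chi_2,1/2)$, every locked state is unstable, and
almost no solution converges to one.

(iii) \emph{The end of every route.} Let $A_1,A_2>1$ and $B>\Delta$. There is
exactly one locked state with $\cos\phi>0$, and it is stable. It attracts every
initial state except $z_1=z_2=0$ and, possibly, states in the sector
$|\phi-\pi|\le\arcsin(\Delta/B)$. The condition $B>\Delta$ cannot be replaced
by $B>\lambda\Delta$ with any constant $\lambda<1$.

We begin by finding all the locked states. Let
$n_\sigma=x_\sigma/(1-x_\sigma)$. The amplitude equations give
\begin{equation}
c=\frac{n_\sigma(n_\sigma-a_\sigma)}{1+n_\sigma},\qquad\sigma=1,2.
\label{branch}
\end{equation}
Define
\[
s=n_1+n_2,\quad \delta=n_1-n_2,\quad p=n_1n_2,\quad \eta=\frac cp,\quad
\epsilon=p-c,\quad \Sigma=\frac{\Delta^2}{(s+4p)^2}.
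\]
We shall often use $s^2=\delta^2+4p\ge4p$. The phase equation fixes
$S\equiv Br\sin\phi=2p\sqrt\Sigma$, and $B^2r^2=c^2+S^2$ gives
\begin{equation}
B^2=p(1+s+p)(\eta^2+4\Sigma),\qquad \beta^2=\frac{(s+4p)^2}{4p(1+s+p)}.
\label{B}
\end{equation}
Conversely, each solution of Eq.~(\ref{branch}) is a locked state at this $B$,
for any $\Delta$ that makes $B>0$. Solving Eq.~(\ref{branch}) for the
$a_\sigma$ yields
\begin{equation}
2D=\delta(1+\eta),\qquad 1-\bar A=p\eta-\tfrac12s(1-\eta).
\label{sumdiff}
\end{equation}
The right side of Eq.~(\ref{branch}) is convex and unbounded in $n_\sigma$, and
it decreases with $a_\sigma$. For $A_1>A_2$, each $n_2>0$ therefore determines
exactly one $n_1>n_2$. We call this curve the \emph{principal branch}; for
$A_1=A_2$ we take it to be $n_1=n_2$.

In the variables $(\ln x_1,\ln x_2,\phi)$, the Jacobian at a locked state is
\[
\begin{pmatrix}
-n_1-\dfrac{c}{2n_1}&\dfrac{c}{2n_1}&-\dfrac{S}{n_1}\\[8pt]
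\dfrac{c}{2n_2}&-n_2-\dfrac{c}{2n_2}&-\dfrac{S}{n_2}\\[8pt]
-\dfrac S4\Big(2+\dfrac\delta p\Big)&-\dfrac S4\Big(2-\dfrac\delta p\Big)&-\kappa
\end{pmatrix},\qquad \kappa=\tfrac12\eta(s+4p).
\]
Denote its upper $2\times2$ block by $-K$, and set
\begin{gather*}
k=\tfrac12\eta s,\qquad j=k+\kappa,\qquad d=sk+\epsilon=\det K,\qquad
E=(s+\kappa)j+\epsilon=\det(K+\kappa),\\
W=\delta^2-2sp,\qquad F=sW+4p\epsilon,\qquad G=jW-4p\epsilon .
\end{gather*}
The characteristic polynomial $\lambda^3+b_1\lambda^2+b_2\lambda+b_3$ then has
\begin{equation}
b_1=s+j,\quad b_2=E-\kappa^2+\Sigma W,\quad b_3=\kappa d+\Sigma F,\quad
H\equiv b_1b_2-b_3=(s+k)E+\Sigma G .
\label{cubic}
\end{equation}
By the Routh--Hurwitz criterion, a state is stable exactly when $b_1,b_3,H>0$.
It is at an oscillatory threshold exactly when $b_1,b_3>0$ and $H=0$. If it is
not unstable, then $b_1,b_2,b_3,H\ge0$. Expansion also gives the identities
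\begin{equation}
d=E-\kappa b_1,\qquad sH-jb_3=b_1(Y-4p\epsilon\Sigma),\qquad
Y\equiv js^2+\epsilon(s-\kappa).
\label{ident}
\end{equation}

Consider first $c<0$, so that $k,\kappa,j<0<\epsilon$, and suppose that the
state is not unstable. Then $s+k>b_1\ge0$. If $W\le0$, then $b_2\ge0$ gives
$E\ge\kappa^2$. If $W>0$, then $G<0$, and $H\ge0$ gives $E\ge0$. In both cases
$d\ge0$. Since $d=p+\eta q/2$ with $q=n_1^2+n_2^2\ge2p$, we have $\eta\ge-1$.
This bound is trivial for $c\ge0$. Equation~(\ref{sumdiff}) now shows that, for
$A_1>A_2$, \emph{every locked state off the principal branch is unstable}.

Still with $c<0$, let the state be stable or at an oscillatory threshold. Then
$d>0$, and $b_3>0$ forces $\Sigma>0$ and $F>0$. For $W\le0$ we have $G\le-F$,
because $|j|<s$. Hence $G<0$ in all cases, and so $E>0$. The matrix $K$ is
similar to the symmetric matrix
\[
\operatorname{diag}(n_1,n_2)+\tfrac12c\,vv^{T},\qquad v=(n_1^{-1/2},-n_2^{-1/2})^T .
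\]
Its eigenvalues $k_-\le k_+$ are positive, since its trace is $s+k$ and its
determinant is $d$. As $E=(k_-+\kappa)(k_++\kappa)>0$, they lie on the same
side of $|\kappa|$.

Suppose that both lie below. Then $E<\kappa^2$, so $W>0$, that is,
$q>2p(1+s)$. Also $d>0$ means $|\eta|<2p/q$, whence
$|\kappa|<ps(1+s)/q<s/2$. But the test vector $(\sqrt{n_1},\sqrt{n_2})$ gives
$k_+\ge q/s\ge s/2$, a contradiction. Therefore $k_->|\kappa|$. The test
vectors $(\sqrt{n_2},-\sqrt{n_1})$ and $(0,1)$ give $k_-\le s(1+\eta)/2$ and
$k_-\le n_2+c/(2n_2)$. Comparing these with
$|\kappa|=|c|[2+1/(2n_1)+1/(2n_2)]$, and using $F>0$, we obtain
\begin{equation}
\eta>-\tfrac12,\qquad c>-\frac{n_2^2}{1+2n_2},\qquad sW>-6p^2 .
\label{neg}
\end{equation}

Next consider an oscillatory threshold with $c\ge0$. Equation~(\ref{ident})
requires $Y\le4p\epsilon\Sigma$. If $\epsilon\le0$, then
$js\ge4c>|\epsilon|$, so $Y>0$, which is impossible. Thus $\epsilon>0$ and
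$0\le\eta<1$. From $k\kappa\le\eta sj/2$ and
$\epsilon\kappa\le(1-\eta)s^2j/4$ we find
\[
0<s(E-\kappa^2)=s(sj+k\kappa+\epsilon)\le\tfrac32Y\le6p\epsilon\Sigma .
\]
The condition $b_2>0$ then gives
\begin{equation}
sW>-6p\epsilon\qquad(c\ge0).
\label{pos}
\end{equation}
So Eq.~(\ref{neg}) holds at every oscillatory threshold, as do $E>0$ and $G<0$.
Since $\Delta$ is free, we have an exact test. The route is admitted if and
only if some point of the principal branch has
\begin{equation}
b_1>0,\qquad E>0,\qquad G<0,\qquad\text{and}\qquad b_2>0\ \text{ at }\
\Sigma=-(s+k)E/G .
\label{test}
\end{equation}

We can now prove (i). At a threshold, Eq.~(\ref{neg}) gives
$\delta^2>2sp-6p^2/s\ge sp/2$. Hence $D\ne0$, and asymmetry is necessary.
With $u=n_2/n_1<1$, the same inequality reads
\[
(1-u)^2(1+u)>2n_2(1-u+u^2),
\]
which forces $n_2<1/2$. Equations~(\ref{branch}) and (\ref{neg}) then give
\[
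a_2=n_2-c\,\frac{1+n_2}{n_2}<n_2+\frac{n_2(1+n_2)}{1+2n_2}
<\min\left(\tfrac78,\,2n_2\right).
\]
Thus $A_2<15/8$, and $(a_1-a_2)^2>\delta^2/4>n_2^3/4>a_2^3/32$.

Conversely, let $0<a_2<7/8$. Choose $y<1/2$ with
$y\le a_2<y+y(1+y)/(1+2y)$, and fix $n_2=y$, so that $-y^2/(1+2y)<c\le0$. As
$A_1\to\infty$ we have $n_1\to\infty$, $\kappa$ stays bounded, and
$j\to c(1+2y)/y>-y$. Also $b_1\sim n_1$, $E\sim n_1(j+y)$ and
$W\sim n_1^2(1-2y)$, so the test (\ref{test}) is passed. Alternatively, at the
point $c=0$, $n_\sigma=a_\sigma$, the test reduces to $F>0$, which is
Eq.~(\ref{suff}). Near onset, the asymmetry required is therefore of order
$a_2^{3/2}$.

For $A_2\le1$, Eq.~(\ref{branch}) makes $c>0$. If $\mu=0$, the necessity of
Eq.~(\ref{crit}) is just $D\neq0$. If $\mu>0$, Eq.~(\ref{pos}) gives
$\delta^2>2sp-\frac32sp(1-\eta)>2sp\eta$. In particular $s>2p\eta$, so
$\mu<p\eta^2$ by Eq.~(\ref{sumdiff}). Moreover $s^2=\delta^2+4p>2s\mu+4\mu$,
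so $s>\mu+\sqrt{\mu^2+4\mu}$. Consequently
\[
D^2\ge\eta\delta^2>2sp\eta^2>2s\mu>\Phi(\mu).
\]

To prove sufficiency, assume Eq.~(\ref{crit}). Then $D>2\mu$, so $a_1>0$. On
the principal branch, $W\to a_1^2>0$ as $n_2\to0$, while $W<0$ for
$n_2\ge1/2$. Take a point with $W=0$, where $\delta^2=\Phi(p)$. Suppose that
$\eta\ge1$ there, so that $\mu=p+(\eta-1)(p+s/2)$. Since $\Phi/\mu$ increases
and $\Phi\ge4\mu^2$, the derivative of $\sqrt\Phi$ is at least $1$. Hence
\[
\sqrt{\Phi(\mu)}\ge\delta+\tfrac12(\eta-1)s\ge\tfrac12\delta(1+\eta)=D,
\]
a contradiction. So $\epsilon>0$, $G=-4p\epsilon<0$ and $b_2=E-\kappa^2>0$, and
the test is passed.

For $A_2=0$, Eq.~(\ref{crit}) becomes $A_1>6-2\sqrt5$. An ensemble with no
internal coupling at all can thus destabilize locking at a second frequency.
The spectrum of incoherence gives no warning of this. An imaginary eigenvalue
of Eq.~(\ref{oa}) linearized at $z=0$ would need an eigenvector with
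$a_1|z_1|^2=a_2|z_2|^2$. For $a_2<0<a_1$ there is therefore exactly one
unstable mode at every $B$, which is the single-frequency regime of
Ref.~\cite{Sheeba08}.

It remains to find the locking threshold when $A_2>1$. For $c\ge0$,
Eq.~(\ref{branch}) has the unique positive solution
$2n_\sigma=a_\sigma+c+[(a_\sigma+c)^2+4c]^{1/2}$. Equation~(\ref{B}) then
defines an algebraic function $B(c)$, which tends to infinity with $c$. Using
$\mathrm{d}\ln x_\sigma/\mathrm{d}c=1/(c+n_\sigma^2)$, we obtain
\begin{equation}
\frac{\mathrm{d}B^2}{\mathrm{d}c}
=\frac{4p(1+s+p)\,b_3}{(s+4p)(c+n_1^2)(c+n_2^2)},\qquad\text{and we define}\quad
B_*=\min_{c\ge0}B(c).
\label{bstar}
\end{equation}
Suppose that the oscillatory route is not admitted. No state with $c<0$ is then
stable, for it would have $F>0>G$, and raising $\Sigma$ would lead to a
threshold. A state with $c\ge0$ and $b_3>0$ must be stable. Otherwise lowering
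$\Sigma$ would lead to a threshold, because $H>0$ and $b_3\ge0$ at $\Sigma=0$.
The stable states are thus exactly those with $c\ge0$ and $B'(c)>0$. Since
$B(c)$ has finitely many critical values, this completes the proof of (i).

We turn to the re-entrant route. The function $f$ is concave on $(0,1/2)$, with
$f(0)=0$, $f(1/10)=13/240$ and $f(1/8)=1/20$. The function $\chi$ increases on
$(0,1/2)$, with $\chi(1/8)=1/2$. This gives $y_{1,2}$ and $\chi_{1,2}$ as
stated.

Only the principal branch need be examined. If $B/\Delta<1/2$, then locking
requires $\beta>2$. By Eq.~(\ref{B}) this implies $s>8p$, and so
$y\equiv n_2<1/4$. As $A_1\to\infty$ and $\Delta/A_1\to\infty$, we have
$n_1\to\infty$ and $B/\Delta\to\chi(y)$, uniformly for $0<y\le1/4$. Thus states
with the prescribed ratio exist, and for all of them
$y\to\chi^{-1}(B/\Delta)$. At these states $\Sigma\to\infty$, $b_1\sim n_1$,
$\kappa d=O(n_1)$ and $(s+k)E=O(n_1^2)$, while
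\[
\frac{F}{n_1^3}\to1-2y,\qquad
\frac{G}{n_1^2}\to\frac{1-4y^2}{1+y}\,[f(y)-a_2].
\]
Hence $b_3>0$, and $H$ has the sign of $f(y)-a_2$. The states are stable for
$\chi_1<B/\Delta<\chi_2$, and unstable on either side. A solution converging to
an unstable state eventually lies in one of countably many local centre-stable
manifolds, each of positive codimension \cite{Shub}. Such solutions have
measure zero.

For $B/\Delta>1/2$, take $c$ of order $\Delta$. Then $n_\sigma\sim c$ and
$B^2\sim c^2+\Delta^2/4$, so the prescribed ratio is attained. Here
$\kappa d\sim2c^3$ and $(s+k)E\sim18c^3$, whereas $\Sigma F$ and $\Sigma G$ are
$O(\Delta^2)$. This state is stable, which proves (ii). Increasing $B$ thus
first creates a locked state in which the second ensemble is only weakly
coherent. It then destroys locking through an oscillatory instability, and
finally restores it with both ensembles almost fully coherent.

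We now prove (iii), starting with uniqueness and stability. Let $c>0$ and
$B\ge\Delta$. Equation~(\ref{branch}) gives $c<n_2^2\le p$, so $0<\eta<1$ and
$\epsilon>0$. The inequality $B\ge\Delta$ is equivalent to
$c^2\ge S^2(\beta^2-1)$, and Eq.~(\ref{B}) gives
$\beta^2-1\ge(s+3p)/(1+s+p)$. Therefore
\[
4p\Sigma\le\eta^2\left(\frac ps+p\right)\le\tfrac12\eta\kappa,\qquad
\Sigma W\ge-2sp\Sigma\ge-\tfrac12k\kappa .
\]
It follows that $b_3=s(k\kappa+\Sigma W)+\epsilon(\kappa+4p\Sigma)>0$. Also
$\epsilon(\kappa+4p\Sigma)\le\frac38s^2j$, so $H>0$ by Eq.~(\ref{ident}), and
the state is stable. By Eq.~(\ref{bstar}), $B(c)$ increases wherever
$B(c)\ge\Delta$. Since $B(0)=\Delta/\beta$, each $B>\Delta$ is attained exactly
once.

Let $\mathcal D$ be the region $0<x_\sigma<1$, $|\phi|<\pi/2$. By
Eq.~(\ref{flow}), $|\phi|$ decreases at a rate of at least $B|\sin\phi|-\Delta$
whenever this is positive. Moreover, when $w=z_1z_2^*$ has zero real part and
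$(z_1,z_2)\ne0$,
\[
\frac{\mathrm{d}}{\mathrm{d}t}\operatorname{Re}w
=\tfrac12B(x_1+x_2)-\Delta\operatorname{Im}w+B(\operatorname{Im}w)^2>0 .
\]
So all the initial states in (iii) enter $\mathcal D$ and remain there. Inside
$\mathcal D$ we have
$x_\sigma(a_\sigma-A_\sigma x_\sigma)\le\dot x_\sigma\le-x_\sigma+(1-x_\sigma)(A_\sigma+B)$.
Hence $\mathcal D$ contains a compact absorbing set and a global attractor
$\mathcal A$.

To show that $\mathcal A$ is a point, we use the area-contraction method of
Smith \cite{Smith}, in the following form due to Li and Muldowney \cite{LM}.
Let a $C^1$ vector field on a simply connected open set in $\mathbb R^3$ have a
compact absorbing set and only one equilibrium. With $J$ its Jacobian, the
vector product $Z$ of two perturbations obeys
$\dot Z=(\operatorname{tr}J-J^T)Z$. Suppose that, for some invertible $C^1$
matrix field $M$, the linear equation for $MZ$ has a negative definite
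symmetric part on the global attractor. Then the equilibrium attracts every
orbit. (This is Theorem 3.5 of Ref.~\cite{LM} with the Euclidean norm. Its
time-averaged hypothesis holds because the absorbing set enters any
neighbourhood of the attractor in bounded time.)

Take as coordinates $\rho=\ln(r_1/r_2)$, $\phi$ and $\ell=\ln r$, and write
\[
C=B\cos\phi,\quad T=B\sin\phi,\quad g=C\cosh\rho,\quad
P=\tfrac12(A_1x_1+A_2x_2),\quad Q=\tfrac12(A_1x_1-A_2x_2).
\]
Then $\dot\rho=D-Q-C\sinh\rho$, $\dot\phi=\Delta-T\beta$ and
$\dot\ell=\bar A-1-P+g-c$, with $\beta=\cosh\rho+r$. The Jacobian is
\[
J=\begin{pmatrix}
-g-P&T\sinh\rho&-Q\\
-T\sinh\rho&-g-c&-Tr\\
C\sinh\rho-Q&-T(\cosh\rho-r)&-P-c
\end{pmatrix}.
\]
The attractor consists of complete orbits, so the time derivative of a function
vanishes at its extrema on $\mathcal A$. Applying this to the minima of $\phi$
and $x_\sigma$ gives $T\ge0$ and $A_\sigma x_\sigma>a_\sigma$ on $\mathcal A$.
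In particular, $-P\le\dot\ell\le g$ there.

We choose
\begin{equation}
M=\frac{1}{\cos\phi}\operatorname{diag}\left(V^{1/3},V^{1/3},V^{-2/3}\right),
\qquad V=V(r)>0,\qquad \vartheta=\frac{\mathrm{d}\ln V}{\mathrm{d}\ln r}.
\end{equation}
The symmetric part of the equation for $MZ$ has diagonal entries
$-m_1,-m_2,-m_3$. Its $(1,2)$ entry vanishes, and its $(1,3)$ and $(2,3)$
entries are $u_1/2$ and $u_2/2$, where
\[
u_1=Q/V+(Q-C\sinh\rho)V,\qquad u_2=Tr/V+T(\cosh\rho-r)V .
\]
The factor $1/\cos\phi$ adds $\dot\phi\tan\phi$ to the diagonal. Because
$\Delta<B$ and $T\ge0$, we have
\[
g+c-\dot\phi\tan\phi\ge\Lambda\equiv B\,\frac{\beta-\sin\phi}{\cos\phi}.
\]
Therefore
\[
m_1\ge\Lambda+P-\tfrac13\vartheta\dot\ell,\qquad
m_2\ge\Lambda+2P-\tfrac13\vartheta\dot\ell,\qquad
m_3\ge\Lambda+g+P+\tfrac23\vartheta\dot\ell .
\]
We need $m_1,m_2>0$ and
\begin{equation}
u_1^2/m_1+u_2^2/m_2<4m_3 .
\label{goal}
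\end{equation}
The following elementary bounds will be used:
\begin{gather}
\Lambda^2\ge B^2(\beta^2-1),\qquad g\le2\Lambda,\qquad P\ge r\cosh\rho,\qquad
P^2-Q^2\ge r^2,\nonumber\\
\beta^2-1\ge\sinh^2\!\rho+x_1+x_2,\qquad \beta^2-1\ge2\max(x_1,x_2).
\label{elem}
\end{gather}
The first follows from
$(\beta-\sin\phi)^2=(\beta^2-1)\cos^2\phi+(\beta\sin\phi-1)^2$, and the second
from $\beta-\sin\phi\ge\beta(1-\sin\phi)$. The last is the
arithmetic--geometric mean inequality for
$\beta=\frac12e^{\rho}+(\frac12+x_1)e^{-\rho}$ and for its mirror image.

Suppose first that $V=1$ and $\vartheta=0$, so that $u_2=T\cosh\rho$. The
Cauchy--Schwarz inequality gives
\[
\frac{u_1^2}{m_1}\le\frac{4Q^2}{P}+\frac{C^2\sinh^2\!\rho}{\Lambda}
\le\frac{4Q^2}{P}+g,\qquad
(\Lambda+2P)\Big(\Lambda+P-\frac{Q^2}{P}\Big)\ge(\Lambda+r)^2 .
\]
So Eq.~(\ref{goal}) holds if $B\cosh\rho\le2(\Lambda+r)$. By Eq.~(\ref{elem})
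this is true when $r\ge B$. It is also true when $\max(x_1,x_2)>1/6$, for then
$4(\beta^2-1)>1+\sinh^2\!\rho$. If $\max(x_1,x_2)>1/6$ everywhere on
$\mathcal A$, the choice $V\equiv1$ therefore suffices.

Otherwise, some point of $\mathcal A$ has $x_1,x_2\le1/6$. Then
$a_1/A_1<1/6$, so $A_1<6/5$. Let $x_-\le1/6$ be the least value of either
$x_\sigma$ on $\mathcal A$. At the maximum of $\phi$ we have
$\sin\phi<1/\beta$, so $C^2\ge2B^2x_-/(1+2x_-)$ throughout $\mathcal A$. Where
$x_\sigma=x_-$, the condition $\dot x_\sigma=0$ gives $x_-/(1-x_-)\ge C$.
Together these imply
\[
x_-\ge\frac{2B^2(1-x_-)^2}{1+2x_-}>B^2,\qquad\text{and hence}\qquad
B^2\le\tfrac34\Lambda .
\]
We now take $V=\min(1,r/B)$. The region $r\ge B$ has been dealt with. For
$r\le B$ we have $\vartheta=1$, so that
\[
m_1,m_2\ge m\equiv\Lambda-\tfrac13g+P>0,\qquad m_3\ge\Lambda+g+\tfrac13P .
\]
Since $g\le2\Lambda$, it follows that
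\begin{equation}
4mm_3\ge4\Lambda^2+\tfrac{16}3\Lambda P+\tfrac43P^2 .
\label{lower}
\end{equation}
Next, $Q/V=B(\bar A\sinh\rho+D\cosh\rho)$ and $0\le CV\le B$. Both
$|Q/V-CV\sinh\rho|$ and $|Q|$ are thus at most $U=B(A_1|\sinh\rho|+D)$. As
$a_1/A_1\le\min(x_1,1/6)$, we have $D\le a_1/2\le\sqrt{x_1}/4$. The
Cauchy--Schwarz inequality and Eq.~(\ref{elem}) then give $U\le5\Lambda/4$.
Using also $|Q|\le P$, we find $u_1^2\le U^2+3UP$. Finally,
$0\le u_2\le B^2+r\cosh\rho\le\frac34\Lambda+P$. Hence
\[
u_1^2+u_2^2\le\tfrac{17}8\Lambda^2+\tfrac{21}4\Lambda P+P^2,
\]
which is smaller than the bound (\ref{lower}). This proves Eq.~(\ref{goal}).

At $r=B$ the symmetric part is affine in $\vartheta$, and it is negative
definite for $\vartheta=0$ and $1$. By compactness, the corner of $V$ can
therefore be rounded to make $M$ of class $C^1$. The theorem of Li and
Muldowney now gives the convergence claimed in (iii).

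To see that the bound is optimal, take $A_1=A_2=1+a$ with $a>0$. By the proof
of (i), a stable state has $c\ge0$, $n_1=n_2=n$ and $x_1=x_2=x$, so that
$B^2=(n-a)^2+\Delta^2/(1+x)^2$, as in Refs.~\cite{Martens,Pietras}. If
$B<\Delta$, then $x<n<a+\Delta$, and hence $B/\Delta>1/(1+a+\Delta)$. This
tends to $1$ as $a,\Delta\to0$, which completes the proof of (iii).

Nor can the anti-phase sector be replaced by a set of measure zero. Take
$n_1=2n_2\to0$, $\eta=-1/3$ and $\Sigma=1/5$. Then $a_1,a_2>0$,
$B^2/\Delta^2\to82/81$, $b_1/n_1\to1$, $b_3/n_1^3\to1/480$ and
$H/n_1^3\to13/480$. A second stable state, with $\cos\phi<0$, can thus survive
slightly above $B=\Delta$.

In summary, the nonlinear equations change the picture suggested by the
spectrum of incoherence. Asymmetry alone does not produce the oscillatory
route. In the original units, the weaker internal coupling must be below
$15\gamma/4$, and this value is sharp, but it may be as small as zero. Stronger
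mutual coupling can destroy locking before restoring it. For two
self-synchronizing ensembles, however, $B>|\bar\omega_1-\bar\omega_2|$ ensures
locking from outside the anti-phase sector, whatever the asymmetry. For
$2\gamma<A_2<15\gamma/4$, the boundary of the oscillatory route is given by the
test (\ref{test}) rather than in closed form. We have not classified the
unlocked attractors or found the direction of the Hopf bifurcations, and the
effects of phase lag and white noise remain open.

\end{document}
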